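\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\M}{M_{0,n}^{\mathrm{trop}}}
\newcommand{\Mbar}{\overline{M}_{0,n}^{\mathrm{trop}}}
\newcommand{\Spl}{\mathcal{P}}

\begin{document}

\title[The automorphisms of $\M$ and $\Mbar$]{A short computation of the automorphism group of $\M$ and $\Mbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abreu and Pacini that $\M$ and $\Mbar$ have automorphism group $S_n$ if $n\geq5$, and $S_3$ if $n=4$. The permutation that induces an automorphism is read off from the images of $n-1$ rays, which serve as coordinates for all the other rays.
\end{abstract}

\maketitle

\section{Introduction}

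For $n\geq5$, every automorphism of the moduli space $\overline{M}_{0,n}$ of stable rational curves is a relabelling of the marked points. This was proved by Bruno and Mella \cite{BM}, and Massarenti \cite{Ma} treated arbitrary genus.

On the tropical side one has the cone complex $\M$ of metric trees with $n$ legs and its compactification $\Mbar$, see \cite{M} and \cite{ACP}. Abreu and Pacini \cite{AP} showed that both have automorphism group $S_n$ for $n\geq5$, and $S_3$ for $n=4$. Their proof analyses trees with at most four vertices and then uses two inductions on the number of edges. Kannan \cite{K} extended the theorem to every genus, giving another proof in genus zero.

The shortest proofs we know are those of Grindstaff \cite[Section 2.1]{G}, for the space of phylogenetic trees, and of Bering and Leininger \cite[Lemma 10]{BL}, for the sphere complex of a punctured $3$-sphere. Both work with the splits of $\{1,\ldots,n\}$, which index the rays of $\M$. Call a split a \emph{cherry} if one of its sides has two elements. These proofs have three stages.
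\begin{enumerate}
\item Automorphisms preserve cherries. This is a count in \cite{G}, as in \cite{AP}, and is left implicit in \cite{BL}.
\item The cherries form a Kneser graph, whose automorphism group is $S_n$. This is deduced from the Erd\H{o}s--Ko--Rado theorem in \cite{G} and from Whitney's theorem on line graphs in \cite{BL}.
\item An automorphism that fixes all cherries is trivial. This is an induction on the size of a split in \cite{G}. In \cite{BL} it comes from the remark that a split is determined by the cherries compatible with it.
\end{enumerate}

We keep the count in (1) and replace (2) and (3) by one observation: \emph{the side of a split not containing $n$ is the set of those $i$ for which the split crosses the cherry $\{i,n\}$}. It is therefore enough to follow these $n-1$ cherries. Their images define a permutation, and the observation shows at once that this permutation induces the automorphism on every ray. No Kneser graph and no induction are needed, nor is the fact that $\M$ is a flag complex. All that remains of (2) is that four or more pairwise intersecting two-element sets have a common element, the simplest case of the fact used in \cite{G}. As far as we know this shortcut has not been used before; the other ingredients are known.

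Section \ref{sec:prel} translates the problem into the language of splits, and Section \ref{sec:result} solves it. Only definitions are taken from the literature.

\section{Preliminaries}\label{sec:prel}

Fix $n\geq4$ and put $I_n=\{1,\ldots,n\}$. A \emph{stable $n$-legged tree} is a finite tree $\Gamma$ with legs labelled by $I_n$ attached to its vertices, such that each vertex has at least three edges and legs in total. Trees are taken up to isomorphisms that respect the legs. The cone complex $\M$ is glued from the orthants $\mathbb{R}_{\geq0}^{E(\Gamma)}$ of edge lengths: the face where an edge $e$ has length zero is the orthant of the tree obtained by contracting $e$. Gluing the cubes $[0,\infty]^{E(\Gamma)}$ in the same way gives the extended cone complex $\Mbar$.

Morphisms are those of \cite[Section 2]{ACP}. A morphism $\M\to\M$ is a continuous map that sends each cone into a cone by an integral linear map. A morphism $\Mbar\to\Mbar$ is a continuous map that sends each cone of $\M$, by an integral linear map, either into a cone of $\M$ or into a cone at infinity, which lies in $\Mbar\setminus\M$. An automorphism is a morphism with an inverse morphism.

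A \emph{split} $A|B$ is an unordered partition of $I_n$ into two \emph{sides} $A$ and $B$, each with at least two elements. Let $\Spl$ be the set of splits. Two splits \emph{cross} if each side of one meets each side of the other. The next lemma is the easy part of Buneman's classical description of trees by splits \cite{Bu}.

\begin{Lem}\label{lem:trees}
The partitions of the legs defined by the edges of a stable $n$-legged tree are distinct, pairwise non-crossing splits, and they determine the tree. Every split comes from a tree with one edge, and any two distinct non-crossing splits come from a tree with two edges.
\end{Lem}

\begin{proof}
Root the tree at the vertex $r$ carrying the leg $n$. Let $A_v$ be the set of legs other than $n$ attached to $v$ or to a descendant of $v$. Then $A_r=I_n\setminus\{n\}$, and for $v\neq r$ the edge from $v$ to its parent defines the partition $A_v|A_v^c$. By stability, each vertex has in total at least two children and legs other than $n$. Hence $|A_v|\geq2$ for all $v$, and $A_w\subsetneq A_v$ if $w$ is a proper descendant of $v$. If neither vertex descends from the other, then $A_v\cap A_w=\emptyset$. So the edges give distinct non-crossing splits. These determine the family $\{A_v\}$, and the tree is the Hasse diagram of this family under inclusion, with the leg $n$ at the largest member and the leg $i<n$ at the smallest member containing $i$.

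The claim on one edge is clear. Two distinct non-crossing splits can be written as $A|A^c$ and $B|B^c$ with $A\cap B=\emptyset$ and $(A\cup B)^c\neq\emptyset$. They come from the chain whose three vertices carry $A$, $(A\cup B)^c$ and $B$, in this order.
\end{proof}

Contracting an edge deletes its split and does not change the others. So, indexing edge lengths by splits, Lemma \ref{lem:trees} identifies $\M$ with a union of coordinate orthants in $\mathbb{R}_{\geq0}^{\Spl}$, and $\Mbar$ with its closure in $[0,\infty]^{\Spl}$. The rays of $\M$ are the coordinate half-axes, and two rays lie in a common cone if and only if their splits do not cross.

The following reduction is essentially in \cite[Section 2]{AP}. We include a proof, which for $\Mbar$ uses the origin instead of a comparison of dimensions.

\begin{Prop}\label{prop:reduction}
Every automorphism of $\M$ is the restriction of the permutation of coordinates given by a bijection $\varphi\colon\Spl\to\Spl$, and two splits cross if and only if their images under $\varphi$ do. Moreover, restriction gives an isomorphism $\Aut(\Mbar)\to\Aut(\M)$.
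\end{Prop}

\begin{proof}
Let $f\in\Aut(\M)$ and let $C$ be a maximal cone. Choose cones $C'$ and $C''$ with $f(C)\subset C'$ and $f^{-1}(C')\subset C''$. Then $C\subset C''$, so $C=C''$, and $f\colon C\to C'$ is an integral linear bijection with integral linear inverse. It therefore sends the primitive generators of the rays of $C$, which are coordinate vectors, to those of $C'$. Since the maximal cones cover $\M$, the map $f$ permutes the coordinate vectors and is the linear extension of this permutation $\varphi$. Both $f$ and $f^{-1}$ send cones into cones, which gives the claim on crossing.

A permutation of coordinates that preserves $\M$ is also an automorphism of $\Mbar$. Conversely, let $g\in\Aut(\Mbar)$. All cones contain the origin, so $g(\M)$ lies either in $\M$ or in the closed set $\Mbar\setminus\M$, according to where $g(0)$ lies. As $\M$ is dense, the second case contradicts the surjectivity of $g$. The same applies to $g^{-1}$. Thus $g$ restricts to an automorphism of $\M$, which determines $g$ by density.
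\end{proof}

\section{The result}\label{sec:result}

For $i\neq j$, write $[i,j]$ for the cherry with side $\{i,j\}$. When $n\geq5$, this cherry determines the set $\{i,j\}$. A split \emph{separates} $i$ and $j$ if they lie on different sides of it.

\begin{Lem}\label{lem:separate}
A split crosses $[i,j]$ if and only if it separates $i$ and $j$.
\end{Lem}

\begin{proof}
If it crosses $[i,j]$, both of its sides meet $\{i,j\}$. Conversely, if it separates $i$ and $j$, each side contains exactly one of them and, having at least two elements, also an element outside $\{i,j\}$.
\end{proof}

The count below is equivalent to the one in the proof of \cite[Corollary 3.2]{AP} and in \cite[Section 2.1]{G}.

\begin{Lem}\label{lem:count}
The cherries are exactly the splits that cross the fewest splits.
\end{Lem}

\begin{proof}
Let $A|B$ be a split with $|A|=a$ and $|B|=b$. A set is a side of a split crossing $A|B$ if and only if it meets each of $A$ and $B$ in a nonempty proper subset. Since a split has two sides, the number of splits crossing $A|B$ is
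\[
\tfrac12(2^a-2)(2^b-2)=2^{n-2}-2+(2^{a-1}-2)(2^{b-1}-2).
\]
The last product is nonnegative, and it vanishes exactly when $a=2$ or $b=2$.
\end{proof}

\begin{Thm}\label{thm:main}
If $n\geq5$, relabelling the legs gives isomorphisms
\[
S_n\cong\Aut(\M)\cong\Aut(\Mbar).
\]
If $n=4$, both automorphism groups are isomorphic to $S_3$.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:reduction} we need only consider $\M$, whose automorphisms are permutations of coordinates. For $n=4$ there are three splits and they cross pairwise, so the complex is the union of the three coordinate half-axes and its group is $S_3$.

Let $n\geq5$. A relabelling that acts trivially fixes every cherry, hence every two-element subset of $I_n$, and so it is the identity. It remains to show that the bijection $\varphi\colon\Spl\to\Spl$ of any automorphism is a relabelling.

By Lemma \ref{lem:separate}, the cherries $[1,n],\ldots,[n-1,n]$ cross pairwise. Their images under $\varphi$ also cross pairwise, and are cherries by Lemma \ref{lem:count}. So these images are given by $n-1\geq4$ distinct two-element sets, any two of which meet. Let $\{k,p\}$ and $\{k,q\}$ be two of the sets. A set of the family avoiding $k$ would have to be $\{p,q\}$, and then no fourth set could meet all three. Hence all $n-1$ sets contain $k$, and there is $\sigma\in S_n$, with $\sigma(n)=k$, such that
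\[
\varphi([i,n])=[\sigma(i),\sigma(n)]\qquad\text{for all } i<n.
\]
Now let $P$ be any split. By Lemma \ref{lem:separate}, for every $i<n$,
\begin{align*}
P\text{ separates } i\text{ and } n
&\iff P\text{ crosses }[i,n]\\
&\iff \varphi(P)\text{ crosses }[\sigma(i),\sigma(n)]\\
&\iff \varphi(P)\text{ separates }\sigma(i)\text{ and }\sigma(n).
\end{align*}
Thus $\sigma$ maps the side of $P$ not containing $n$ onto the side of $\varphi(P)$ not containing $\sigma(n)$. That is, $\varphi(P)=\sigma(P)$.
\end{proof}

\section{Final remarks}

The cherries $[i,n]$ have a familiar algebraic meaning. The corresponding boundary divisors are the $n-1$ sections of the map $\overline{M}_{0,n}\to\overline{M}_{0,n-1}$ that forgets the last point. Lemma \ref{lem:separate} implies that a boundary divisor is determined by the set of these sections from which it is disjoint.

The argument is special to genus zero, because it uses that a cone is determined by its rays. This already fails in $M_2^{\mathrm{trop}}$, where the graph with one vertex and two loops and the graph with two vertices joined by three edges give different cones with the same single ray. For positive genus we refer to \cite{K}.

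\end{document}
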